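\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\cN}{\mathcal N}
\newcommand{\rD}{\rho^{\rm Dr}}
\newcommand{\rE}{\rho^{\rm el}}
\newcommand{\rC}{\rho^{\rm c}}

\begin{document}

\title{Drinfeld--Sokolov constraints from the Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sevostyanov's description of the Poisson--Lie
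Drinfeld--Sokolov reduction by first class constraints in Drinfeld's new
realization. Gauge transformations with values in the Cartan subgroup
identify the phase space of this realization, and also that of the elliptic
r--matrix, with a single phase space whose r--matrix acts pointwise on
loops. There the constraint is a factor of the Gauss decomposition, and the
first class property reduces to linear algebra in finite dimensions.

We also show that the quadratic equation for the twisting operator is
necessary as well as sufficient. This corrects a sign in its zero mode.
\end{abstract}

\section*{Introduction}

Drinfeld--Sokolov reduction produces classical W--algebras from the loop
algebra of a complex semisimple Lie algebra $\fg$. Its analogue for
difference operators, constructed in \cite{FRS}, \cite{SS}, starts from a
loop group with a gauge covariant Poisson bracket. The r--matrix of that
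bracket has an elliptic Cartan part, determined by a Coxeter element $s$.

Affine quantum groups in Drinfeld's new realization \cite{Dr} correspond to a
different Cartan part. The main theorem of \cite{S} (Theorem 19; all numbers
refer to the arXiv version) says that the reduction can be performed with
this r--matrix too. One conjugates a unipotent factor of the loop by
$e^{KX}$, where $X$ is the Cartan coordinate and the operator $K$ solves a
quadratic equation. The matrix coefficients of the result are first class
constraints, and they define the same reduced space as in the elliptic case.

The proof in \cite{S} computes the symplectic form of the twisted Heisenberg
double, derives nonabelian moment maps from it, and constructs a dual pair.
This gives constraints for the elliptic bracket. They are transported to a
family of other brackets, and Drinfeld's bracket is reached as a limit of the
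family. Quantum versions of the constraints are treated by generators and
relations in \cite{S1}, \cite{S2}. For finite--dimensional groups the
reduction is studied further in \cite{S3}, \cite{B}, and the elliptic
reduction in type $A$ is developed algebraically in \cite{CS}.

The proof below needs no double, no nonabelian moment map and no limit. In
Section \ref{s1} we read off from the bracket that $X$ is an ordinary moment
map for the Cartan loop group. It follows in a few lines that a gauge
transformation by a linear function of $X$ changes only the Cartan part of
the r--matrix. The equation for $K$ says exactly that the new Cartan part is
the constant operator $(s+1)/(s-1)$, and in the elliptic case $K=0$ is a
solution. Thus both reductions are copies of a third one. In Section \ref{s2}
we check the first class property for this third bracket, where it amounts to
the vanishing of a bivector at one point of the flag variety of $\fg$.

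Several ingredients come from earlier work. The use of $X$--dependent gauge
transformations to compare r--matrices, with the resulting equation, is
Proposition 17 of \cite{S}, which follows an idea of Alekseev \cite{A}. We
supply a short derivation. A version of our formula (\ref{ham}) appears in
\cite{SS}, \S 2.3. The constant Cartan part is implicit in the bracket of the
elliptic constraints computed in \cite{S}, and the bivector on the flag
variety is a Cartan twist of the standard one (see \cite{GY}). The
simplification comes from using the constant r--matrix as a common model for
the whole phase space, and from the explicit vectors in Lemma \ref{cox}. No
result of these papers is used in the proof.

Two points about the statement should be made at once. First, $e^X$ is not
defined for a general formal Laurent series $X$, and a loop determines $X$
only up to a lattice. We therefore use holomorphic loops on $\mathbb C^*$ and
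make the choice of $X$ part of a point of the phase space. Second, the
equation for $K$ in Theorem 19 of \cite{S} has a misprinted sign. We prove
the theorem with the corrected sign, and show in Remark \ref{sign} that it is
false with the printed one.

\section{The Poisson geometry of Cartan gauge transformations}
\label{s1}

This section describes the gauge covariant brackets in Gauss coordinates and
shows how to pass from one Cartan part of the r--matrix to another.

\subsection{Loops and r--matrices}

Let $G$ be a connected simply connected complex semisimple group of rank $l$,
with Lie algebra $\fg=\overline\fn\oplus\fh\oplus\fn$ and a nondegenerate
invariant symmetric form $(\,,)$. Put $\fb=\fh\oplus\fn$ and
$\overline\fb=\fh\oplus\overline\fn$, and let $N,\overline N,B$ be the
subgroups corresponding to $\fn,\overline\fn,\fb$. Let $s=s_1\cdots s_l$ be a
Coxeter element, with a representative $\dot s\in G$. We use two standard
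facts: $s$ has length $l$, and $1-s$ is invertible on $\fh$ (see \cite{H},
\S 3.16, for the latter).

A loop is a holomorphic map defined on $\mathbb C^*$. Bold letters
$\bg,\bh,\bn,\ldots$ denote loop algebras, and $\cN,\overline\cN$ are the
loop groups of $N,\overline N$. The projections in
$\bg=\overline\bn\oplus\bh\oplus\bn$ are
$P_{\overline\bn},P_\bh,P_\bn$. The pairing $\la a,b\ra$ is the constant term
of $(a(z),b(z))$. Fix $p$ with $0<|p|<1$ and write
$(Dg)(z)=g^D(z)=g(pz)$. Then $D^*=D^{-1}$.

A {\em multiplier} is a continuous operator on $\bh$ commuting with $D$.
Since the numbers $p^n$ are distinct, it acts on each $z^n\fh$ by a matrix,
and the sequences of matrices that occur are those of at most exponential
growth in $|n|$. Multipliers form an algebra closed under taking adjoints.
An operator which commutes with $D$ and has an adjoint is a multiplier, by
the closed graph theorem.

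To a multiplier $\rho$ with $\rho+\rho^*=1$ we attach the operators
\[
r_+=P_{\overline\bn}+\rho P_\bh,\qquad
r_-=r_+-1=-P_\bn+(\rho-1)P_\bh,\qquad r=r_++r_-,
\]
\[
T=1+(D-1)\rho .
\]
They satisfy $r_+^*=-r_-$ and $T^*=D^{-1}T$. The Cartan part of the
r--matrix $r$ is $2\rho-1$. Let $P_+,P_0,P_-$ be the projections of $\bh$
onto its positive, zero and negative modes. We need three examples:
\[
\begin{array}{lll}
\mbox{Drinfeld:}&\rD=P_++\frac12P_0,& T=DP_++P_0+P_-;\\[4pt]
\mbox{elliptic:}&\rE=(1-sD)^{-1},& T=D(1-s)(1-sD)^{-1};\\[4pt]
\mbox{constant:}&\rC=s(s-1)^{-1},& T=(1-sD)(1-s)^{-1}.
\end{array}
\]
The matrices $1-p^ns$ have uniformly bounded inverses, because the
eigenvalues of $s$ are roots of unity different from $1$. So in all three
cases $\rho$ is a multiplier and $T$ is an invertible multiplier.

\subsection{The gauge covariant bracket in Gauss coordinates}

The phase space is
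\[
M=\overline\cN\times\bh\times\cN\ni(u,y,v),\qquad L=u^De^yv .
\]
It is a Fr\'echet space in exponential coordinates, and
$\delta L\,L^{-1}$ identifies each of its tangent spaces with $\bg$. By a
{\em function} on $M$ we mean a continuously differentiable function
$\varphi$ with gradients in $\bg$:
\[
d\varphi=\la\nabla\varphi,\delta L\,L^{-1}\ra
        =\la\nabla'\varphi,L^{-1}\delta L\ra .
\]
For two functions $\varphi,\psi$ we always write
\[
a=D^{-1}\nabla\varphi,\quad a'=\nabla'\varphi,\qquad
b=D^{-1}\nabla\psi,\quad b'=\nabla'\psi .
\]
The gauge covariant bracket \cite{STS}, \cite{FRS} is the skew--symmetric
expression
\begin{equation}\label{br}
\{\varphi,\psi\}=\tfrac12\la ra,b\ra+\tfrac12\la ra',b'\ra
-\la r_+a',b\ra-\la r_-a,b'\ra .
\end{equation}
This is one half of the bracket in \cite{S}; the common factor affects none
of the results. We write $M_\rho$ for $M$ with this bracket. A map is
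{\em Poisson} if it pulls functions back to functions and preserves brackets.

If $T$ is invertible, put
\[
X=T^{-1}y,\quad h_+=e^{\rho X},\quad h_-=e^{(\rho-1)X},\quad
n_+=h_+^{-1}uh_+,\quad n_-=h_-^{-1}v^{-1}h_- .
\]
Then $L=(h_+n_+)^D(h_-n_-)^{-1}$. Hence the points of $M_\rho$ are precisely
the twisted factorizations used in \cite{S}. The manifolds denoted there by
${\cal G}'_{p,D}$ and ${\cal G}'_p$ are $M_{\rD}$ and $M_{\rE}$.

For $\eta\in\bg$ let $\widehat\eta$ be the infinitesimal gauge transformation
$\delta L=\eta^DL-L\eta$. Then
\[
\widehat\eta\,\psi=\la\eta,Z_\psi\ra,\qquad\mbox{where } Z_\psi=b-b' .
\]
Put $J_\psi=P_\bh Z_\psi$. For $\xi\in\bh$ the field $\widehat\xi$ integrates
to the map $L\mapsto e^{D\xi}Le^{-\xi}$, that is, to
\[
\gamma_\xi(u,y,v)=\bigl(e^\xi ue^{-\xi},\ y+(D-1)\xi,\ e^\xi ve^{-\xi}\bigr).
\]

\begin{proposition}\label{basic}
(i) For all functions $\varphi,\psi$,
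\begin{equation}\label{ham}
\{\varphi,\psi\}=\la r_-a-r_+a',Z_\psi\ra .
\end{equation}

(ii) The maps $\gamma_\xi$ are Poisson, and
$J_{\psi\circ\gamma_\xi}=J_\psi\circ\gamma_\xi$.

(iii) If $T$ is invertible, the functions $X_\xi=\la\xi,X\ra$, $\xi\in\bh$,
satisfy
\[
\{X_\xi,\psi\}=-\widehat\xi\,\psi=-\la\xi,J_\psi\ra .
\]

(iv) If $\varphi$ depends only on $u$, then $a'\in\bn$ and
$\{\varphi,\psi\}=\la r_-a,Z_\psi\ra$. If $\psi$ also depends only on $u$,
then $\{\varphi,\psi\}=\la r_-a,b\ra$.
\end{proposition}

{\em Proof.} (i) Substitute $\frac12r=r_-+\frac12$ in the first term of
(\ref{br}) and $\frac12r=r_+-\frac12$ in the second. The extra terms cancel,
since $\la a,b\ra=\la a',b'\ra$.

(ii) Composition with $\gamma_\xi$ transforms each of $a,a',b,b'$ by
$\Ad e^{-\xi}$. This operator is orthogonal, commutes with $r_\pm$, and does
not change Cartan components.

(iii) Take $\varphi=\la\xi,y\ra$. Multiplying $L$ by $\overline\cN$ on the
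left or by $\cN$ on the right does not change $y$. Multiplying it by
$e^\zeta$, $\zeta\in\bh$, on either side adds $\zeta$ to $y$. Hence
$a\in D^{-1}\xi+\overline\bn$ and $a'\in\xi+\bn$. Since $r_-$ kills
$\overline\bn$ and $r_+$ kills $\bn$,
\[
r_-a-r_+a'=(\rho-1)D^{-1}\xi-\rho\,\xi=-T^*\xi .
\]
Now replace $\xi$ by $(T^*)^{-1}\xi$ and use (i).

(iv) The factor $u$ is unchanged when $L$ is varied by $\bb$ on the right.
So $a'\in\bb^\perp=\bn$ and $r_+a'=0$. If also $b'\in\bn$, then
$\la r_-a,b'\ra=0$, because $r_-a\in\bb$. \hfill$\square$

\subsection{Changing the Cartan part}

From now on $T$ is assumed invertible. For a multiplier $A$ define
\[
\Psi_A:M\to M,\qquad \Psi_A(m)=\gamma_{AX(m)}(m).
\]

\begin{proposition}\label{twist}
The map $\Psi_A:M_\rho\to M_{\rho'}$ is Poisson, where
\begin{equation}\label{rho'}
\rho'=\rho+A-A^*-AT^{-1}(D-1)A^* .
\end{equation}
\end{proposition}

{\em Proof.} The operator $T^{-1}(D-1)$ is skew, so $\rho'+\rho'^*=1$. Fix
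$m$ and put $\widetilde\varphi=\varphi\circ\gamma_{AX(m)}$, with the argument
$AX(m)$ frozen. Evaluate $J_\varphi$ and $J_\psi$ at $\Psi_A(m)$. By
Proposition \ref{basic}(ii) they equal $J_{\widetilde\varphi}(m)$ and
$J_{\widetilde\psi}(m)$. The chain rule gives, at $m$,
\begin{equation}\label{chain}
d(\varphi\circ\Psi_A)=d\widetilde\varphi+\la J_\varphi,A\,dX\ra
=d\widetilde\varphi+dX_{A^*J_\varphi}.
\end{equation}
In particular $\varphi\circ\Psi_A$ has gradients in $\bg$.

Since $\gamma_\xi$ adds $T^{-1}(D-1)\xi$ to $X$, Proposition
\ref{basic}(iii) gives $\{X_\xi,X_\zeta\}=-\la T^{-1}(D-1)\xi,\zeta\ra$.
Expanding by (\ref{chain}) and using Proposition \ref{basic}(ii), (iii), we
get
\begin{align*}
\{\varphi\circ\Psi_A,\psi\circ\Psi_A\}(m)
={}&\{\varphi,\psi\}(\Psi_Am)-\la A^*J_\varphi,J_\psi\ra
+\la J_\varphi,A^*J_\psi\ra\\
&-\la T^{-1}(D-1)A^*J_\varphi,A^*J_\psi\ra\\
={}&\{\varphi,\psi\}(\Psi_Am)+\la(\rho'-\rho)J_\varphi,J_\psi\ra .
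\end{align*}
All brackets here are those of $M_\rho$. By (\ref{ham}), the last line is the
bracket of $M_{\rho'}$ at $\Psi_A(m)$. \hfill$\square$

\medskip
Now let $K$ be a multiplier commuting with $\rho$. Then $K^*$ also commutes
with $\rho$. Put
\[
\mu_K=e^{KX}n_+e^{-KX}:M\to\overline\cN,\qquad q(K)=(1-D)KK^*+DK-K^* .
\]

\begin{proposition}\label{model}
Let $A=K-\rho$, and let $\rho'$ be given by (\ref{rho'}). Then

(i) $u\circ\Psi_A=\mu_K$.

(ii) $T\rho'=q(K)+1-\rho$.

(iii) If $T'=1+(D-1)\rho'$ is invertible, then $\Psi_A:M_\rho\to M_{\rho'}$
is a Poisson isomorphism.
\end{proposition}

{\em Proof.} (i) This follows from $n_+=e^{-\rho X}ue^{\rho X}$.

(ii) Put $U=T+(D-1)A=1+(D-1)K$. We have $A^*=K^*+\rho-1$ and
$TK-U\rho=K-\rho$. Multiplying (\ref{rho'}) by $T$ gives
\[
T\rho'=TK-UA^*=K-\rho-UK^*+U=q(K)+1-\rho .
\]

(iii) Expanding the product and using (ii), we find
\[
DUU^*=D+(D-1)q(K)=T+(D-1)T\rho'=TT' .
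\]
So $U$ has a right inverse among multipliers. The inverse is two--sided,
because each mode is finite--dimensional. Since $y\circ\Psi_A=UX$, the map
$\Psi_A$ has the inverse $m\mapsto\gamma_{-AU^{-1}y(m)}(m)$. This map is of
the same type as $\Psi_A$, so by (\ref{chain}) it also pulls functions back
to functions. \hfill$\square$

\section{The Coxeter element and Drinfeld--Sokolov reduction}
\label{s2}

By Proposition \ref{model} the map $\mu_K$ becomes the Gauss factor $u$ after
a change of r--matrix. We first study $u$ for the constant r--matrix $\rC$.
Then we transfer the result to the other brackets, ending with that of the
new realization.

\subsection{A bivector on the flag variety}

Identify $\overline N$ with the open cell in $G/B$. A regular function
$\phi\in\mathbb C[\overline N]$ has a gradient $\partial\phi(x)\in\Ad(x)\fn$,
regular in $x\in\overline N$ and defined by
\[
(\partial\phi(x),\eta)=\frac{d}{dt}\Big|_{t=0}\phi(e^{t\eta}xB),
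\qquad\eta\in\fg .
\]
The gradients of a system of global coordinates on $\overline N$ form a basis
of $\Ad(x)\fn$ at every $x$. For $\rho=\rC$ the operator $r_-$ acts pointwise
on loops, by
\[
r^{\rm c}_-=-P_\fn+(s-1)^{-1}P_\fh\in{\rm End}\,\fg .
\]
For $\phi,\phi'\in\mathbb C[\overline N]$ put
\[
\pi(\phi,\phi')=(r^{\rm c}_-\partial\phi,\partial\phi')
\in\mathbb C[\overline N].
\]

Fix any $f\in\overline N\cap Bs^{-1}B$. An example is a product
$f_l\cdots f_1$ of nontrivial elements of the negative simple root subgroups.
The element $f\in\overline N\cap N\dot s^{-1}N$ chosen in \cite{S} is of this
kind.

\begin{lemma}\label{cox}
The form $(r^{\rm c}_-a,b)$ vanishes on $\Ad(f)\fn$, so
$\pi(\phi,\phi')(f)=0$ for all $\phi,\phi'$. Moreover,
$P_\fh(\Ad(f)\fn)=\fh$.
\end{lemma}

{\em Proof.} Write $f\in w\dot s^{-1}B$ with $w\in N$, and put
\[
V=\Ad(f)\fn=\Ad(w\dot s^{-1})\fn,\qquad V^\perp=\Ad(w\dot s^{-1})\fb .
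\]
We must show that $r^{\rm c}_-V\subset V^\perp$. For $\xi\in\fh$ consider
\[
a_\xi=\Ad(f)(s\xi)-\Ad(w)\xi .
\]
Since $\Ad(B)(s\xi)\subset s\xi+\fn$, we have $a_\xi\in V$. Since
$f\in\overline N$ and $w\in N$,
\[
P_\fh a_\xi=(s-1)\xi,\qquad P_\fn a_\xi=\xi-\Ad(w)\xi .
\]
Therefore $r^{\rm c}_-a_\xi=\Ad(w)\xi\in V^\perp$. For $a\in V\cap\fn$ we
have $r^{\rm c}_-a=-a\in V\subset V^\perp$.

These two kinds of vectors span $V$. Indeed,
$V\cap\fn=\Ad(w)(\Ad(\dot s^{-1})\fn\cap\fn)$ has codimension $l$ in $V$,
because $s$ has length $l$. It is killed by $P_\fh$, while the Cartan
components of the $a_\xi$ fill $\fh$. \hfill$\square$

\subsection{First class constraints}

For $\phi\in\mathbb C[\overline N]$ and $k\in\mathbb Z$, let $\phi_k(u)$ be
the coefficient of $z^k$ in $\phi(u(z))$. These are the {\em matrix
coefficients} of $\overline\cN$. The variation $\delta L=\eta^DL$ moves the
flag $u(z)B$ by $\eta(z)$. So $\phi_k$, as a function on $M$, has
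\begin{equation}\label{grad}
D^{-1}\nabla\phi_k=z^{-k}\,\partial\phi(u(z)).
\end{equation}
Taking for $\phi$ global coordinates on $\overline N$, and approximating
holomorphic coefficients by Laurent polynomials, we see that these gradients
span a dense subspace of $\Ad(u)\bn$.

Let $F_{\rho,K}$ be the algebra of functions on $M_\rho$ generated by all
$\phi_k\circ\mu_K$. The constraint surface $\Sigma=\mu_K^{-1}(f)$ contains
the point $(f,0,1)$, and every element of $F_{\rho,K}$ is constant on
$\Sigma$. Its value there defines an algebra homomorphism
\[
\chi_f:F_{\rho,K}\to\mathbb C,\qquad
\chi_f(\phi_k\circ\mu_K)=\phi(f)\,\delta_{k,0}.
\]
The constraints are of the {\em first class} if $F_{\rho,K}$ is closed under
the bracket and $\chi_f$ is a {\em character}, that is, vanishes on brackets.
In that case the reduced Poisson manifold $M_\rho/(F_{\rho,K},\chi_f)$ is
defined by Dirac's prescription \cite{Di}, as in \cite{S}. It is $\Sigma$
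modulo the Hamiltonian vector fields of the constraints. Its functions are
the restrictions to $\Sigma$ of those $\psi$ for which $\{F_{\rho,K},\psi\}$
vanishes on $\Sigma$, and its bracket is the restriction of (\ref{br}).

\begin{theorem}\label{general}
Let $T$ be invertible, and let $K$ be a multiplier which commutes with $\rho$
and satisfies
\begin{equation}\label{Kgen}
q(K)=(\rho-1-D\rho s)(1-s)^{-1}.
\end{equation}
Then

(i) There is a Poisson isomorphism $\Psi:M_\rho\to M_{\rC}$ with
$u\circ\Psi=\mu_K$.

(ii) $F_{\rho,K}$ is a Poisson algebra, with
\begin{equation}\label{local}
\{\phi_j\circ\mu_K,\phi'_k\circ\mu_K\}=\pi(\phi,\phi')_{j+k}\circ\mu_K .
\end{equation}

(iii) $\chi_f$ is a character of $F_{\rho,K}$.

Conversely, if a multiplier $K$ commutes with $\rho$ and all brackets of
elements of $F_{\rho,K}$ vanish on $\Sigma$, then $K$ satisfies
(\ref{Kgen}).
\end{theorem}

{\em Proof.} The right hand side of (\ref{Kgen}) equals $T\rC+\rho-1$. So, by
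Proposition \ref{model}(ii), equation (\ref{Kgen}) is equivalent to
$\rho'=\rC$. Proposition \ref{model} now gives (i), with
$\Psi=\Psi_{K-\rho}$.

On $M_{\rC}$, Proposition \ref{basic}(iv) and (\ref{grad}) give
\[
\{\phi_j,\phi'_k\}
=\la z^{-j}r^{\rm c}_-\partial\phi(u),z^{-k}\partial\phi'(u)\ra
=\pi(\phi,\phi')_{j+k}.
\]
Pulling back by $\Psi$ gives (\ref{local}). By Lemma \ref{cox}, $\chi_f$
vanishes on the right hand side of (\ref{local}). Statements (ii) and (iii)
follow by the Leibniz rule.

For the converse, note that $\Psi_{K-\rho}:M_\rho\to M_{\rho'}$ is Poisson
for every $K$ and fixes the point $(f,0,1)\in\Sigma$. Let
$a=z^{-j}\partial\phi(f)$ and $b=z^{-k}\partial\phi'(f)$. By Proposition
\ref{basic}(iv) and Lemma \ref{cox}, the bracket of $\phi_j\circ\mu_K$ and
$\phi'_k\circ\mu_K$ at this point is
\[
\la r^{\rm c}_-a,b\ra+\la(\rho'-\rC)P_\bh a,P_\bh b\ra
=\la(\rho'-\rC)P_\bh a,P_\bh b\ra .
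\]
By the last assertion of Lemma \ref{cox}, $P_\bh a$ and $P_\bh b$ range over
all of $z^{-j}\fh$ and $z^{-k}\fh$. Hence $\rho'=\rC$. \hfill$\square$

\medskip
For $\rho=\rE$ the right hand side of (\ref{Kgen}) is zero, so $K=0$ is a
solution. Thus the matrix coefficients of $\mu_0=n_+$ are first class
constraints for the elliptic bracket, which is Theorem 16 of \cite{S}. We
write $F=F_{\rE,0}$.

In \cite{S} the space $M_{\rE}/(F,\chi_f)$ is also described as a quotient by
the gauge action of $\cN$. The following proposition recovers the link
between the two descriptions. The proof of Theorem \ref{main} does not depend
on it.

\begin{proposition}\label{gauge}
(i) At any point of $M_{\rE}$, a function $\psi$ commutes with all elements
of $F$ if and only if $\widehat\eta\,\psi=0$ at that point for all
$\eta\in\bn$.

(ii) If $f\in N\dot s^{-1}N$, then $L\in\cN\dot s^{-1}\cN$ at every point of
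$\mu_0^{-1}(f)$.
\end{proposition}

{\em Proof.} (i) Apply (\ref{chain}) to $\varphi=\phi_k$ and $A=-\rho$, so
that $A^*=\rho-1$. The function $\widetilde\varphi$ depends only on $u$. If
$a=D^{-1}\nabla\widetilde\varphi$, then $J_\varphi=P_\bh a$, and Proposition
\ref{basic}(iii), (iv) give
\[
\{\phi_k\circ\mu_0,\psi\}=\la r_-a-(\rho-1)P_\bh a,Z_\psi\ra
=-\la P_\bn a,Z_\psi\ra .
\]
As $\phi$ and $k$ vary, these $a$ span a dense subspace of $\Ad(u)\bn$. The
projection $P_\bn$ maps $\Ad(u)\bn$ onto $\bn$, because
$\bg=\Ad(u)\bn\oplus\overline\bb$.

(ii) Put $h=h_+^D$. Since $\rE-1=sD\rE$, we have $h_-=\dot sh\dot s^{-1}$,
that is, $h\dot s^{-1}h_-^{-1}=\dot s^{-1}$. Hence
$L=hfn_-^{-1}h_-^{-1}\in\cN\dot s^{-1}\cN$. \hfill$\square$

\subsection{Drinfeld's new realization}

The operator $\rD$ is a scalar on each mode, so it commutes with every
multiplier. We can now prove Theorem 19 of \cite{S}. Its assumption that $K$
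commutes with $s$ is not needed.

\begin{theorem}\label{main}
Let $K$ be a multiplier satisfying
\begin{equation}\label{K}
(1-D)KK^*+DK-K^*=-\frac{Ds}{1-s}P_+-\frac1{1-s}P_-
-\frac12\,\frac{1+s}{1-s}P_0 .
\end{equation}
On $M_{\rD}$ consider the map $\mu_K=e^{KX}n_+e^{-KX}$. Then

(i) The matrix coefficients of $\mu_K$ generate a Poisson algebra
$F_{\rD,K}$.

(ii) The map $\chi_f$ is a character of $F_{\rD,K}$, so the constraints are
of the first class.

(iii) The reduced Poisson manifolds $M_{\rD}/(F_{\rD,K},\chi_f)$ and
$M_{\rE}/(F,\chi_f)$ are isomorphic.

If a multiplier $K$ does not satisfy (\ref{K}), its constraints are not of
the first class.
\end{theorem}

{\em Proof.} On the positive, negative and zero modes $\rD$ equals $1$, $0$
and $\frac12$ respectively. So (\ref{K}) is equation (\ref{Kgen}) for
$\rho=\rD$, and Theorem \ref{general} gives (i), (ii) and the last assertion.

Let $\Psi^{\rm Dr}$ and $\Psi^{\rm el}$ be the isomorphisms of Theorem
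\ref{general}(i) for the pairs $(\rD,K)$ and $(\rE,0)$. Then
\[
\Phi=(\Psi^{\rm el})^{-1}\circ\Psi^{\rm Dr}:M_{\rD}\to M_{\rE}
\]
is a Poisson isomorphism, and $\mu_0\circ\Phi=u\circ\Psi^{\rm Dr}=\mu_K$.
It therefore identifies the constraint algebras, the constraint surfaces, the
Hamiltonian vector fields of the constraints, and the functions commuting
with the constraints on the surface, together with their brackets. This
proves (iii). \hfill$\square$

\begin{remark}\label{sign}\rm
Equation (\ref{K}) has the solution $K=\rC(P_++\frac12P_0)$. Indeed, for this
$K$ we have $K^*=(1-s)^{-1}(P_-+\frac12P_0)$ and $(1-D)KK^*=0$.

In Theorem 19 of \cite{S} the last term of (\ref{K}) is printed with a plus
sign. That equation has the solution $\rC(P_+-\frac12P_0)$, which commutes
with $s$. By Theorem \ref{main}, the corresponding constraints are not of the
first class unless $s=-1$, that is, unless $\fg$ is a sum of copies of
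$\mathfrak{sl}_2$. The general equation for $K$ in Proposition 17 of \cite{S}
specializes to (\ref{K}) with the minus sign, so the discrepancy is a
misprint.
\end{remark}

All the arguments apply to constant loops, with $D=T=1$ and with
$M=\overline N\times\fh\times N$. This gives the following.

\begin{corollary}
For constant loops, $\rho=\frac12$ and $K\in{\rm End}\,\fh$, the matrix
coefficients of $e^{KX}n_+e^{-KX}$, with the values prescribed by $f$, are
first class constraints if and only if
\[
K-K^*=-\frac12\,\frac{1+s}{1-s}.
\]
The reduced space is then isomorphic to the one obtained from
$\rho=(1-s)^{-1}$ and the constraint $n_+=f$.
\end{corollary}

\section*{Discussion}

The Coxeter element enters the proof essentially only through Lemma
\ref{cox}, which singles out the constant Cartan part $\rC$. The elliptic
r--matrix is the one that is carried to $\rC$ with $K=0$. Formula
(\ref{local}) shows that the bracket of the constraints is pointwise in $z$
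and does not depend on $p$, $\rho$ or $K$. For the same reason, Theorem
\ref{general}(iii) remains true when $f$ is any loop with values in
$\overline N\cap Bs^{-1}B$. This parallels the quantum characters with
nonconstant values in \cite{S1}.

Theorem \ref{main} is global on the space of factorizations, since $\Phi$ is
defined and invertible on all of $M$. The comparison with the gauge action in
Proposition \ref{gauge} is infinitesimal, as is the dual pair argument of
\cite{S}, because $\cN$ does not preserve the set of factorizable loops. For
the global structure of the quotient of $\cN\dot s^{-1}\cN$ we refer to the
cross--section theorem of \cite{SS}, and for quantization to \cite{S2}.

\begin{thebibliography}{99}

\bibitem{A} A. Yu. Alekseev, On Poisson actions of compact Lie groups on
symplectic manifolds, J. Differential Geom. 45 (1997), 241--256;
dg-ga/9602001.

\bibitem{B} A. B\u{a}libanu, An analogue of Whittaker reduction for
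group-valued moment maps, arXiv:2410.10785.

\bibitem{CS} D. J. Choi, U. R. Suh, Poisson structures of deformed
$W$-algebras and classical $W$-algebras in type $A$, arXiv:2606.21150.

\bibitem{Di} P. A. M. Dirac, Lectures on Quantum Mechanics, Yeshiva
University, New York, 1964.

\bibitem{Dr} V. G. Drinfeld, A new realization of Yangians and quantized
affine algebras, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem{FRS} E. Frenkel, N. Reshetikhin, M. A. Semenov-Tian-Shansky,
Drinfeld--Sokolov reduction for difference operators and deformations of
W-algebras I. The case of Virasoro algebra, Comm. Math. Phys. 192 (1998),
605--629; q-alg/9704011.

\bibitem{GY} K. R. Goodearl, M. Yakimov, Poisson structures on affine spaces
and flag varieties. II, Trans. Amer. Math. Soc. 361 (2009), 5753--5780;
math/0509075.

\bibitem{H} J. E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge
University Press, 1990.

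\bibitem{STS} M. A. Semenov-Tian-Shansky, Dressing transformations and
Poisson group actions, Publ. RIMS 21 (1985), 1237--1260.

\bibitem{SS} M. A. Semenov-Tian-Shansky, A. V. Sevostyanov,
Drinfeld--Sokolov reduction for difference operators and deformations of
W-algebras II. General semisimple case, Comm. Math. Phys. 192 (1998),
631--647; q-alg/9702016.

\bibitem{S} A. Sevostyanov, Towards Drinfeld--Sokolov reduction for quantum
groups, J. Geom. Phys. 33 (2000), 235--256; math/9805133.

\bibitem{S1} A. Sevostyanov, Regular nilpotent elements and quantum groups,
Comm. Math. Phys. 204 (1999), 1--16; math/9812107.

\bibitem{S2} A. Sevostyanov, Drinfeld--Sokolov reduction for quantum groups
and deformations of W-algebras, Selecta Math. (N.S.) 8 (2002), 637--703;
math/0107215.

\bibitem{S3} A. Sevostyanov, The Whittaker model of the center of the quantum
group and Hecke algebras, math/9904075.

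\end{thebibliography}

\end{document}
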